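\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\fin}{fin}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

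\begin{document}
\title[Wild Higher Spin Structures]{Wild Higher Spin Structures of\\ Maximal Compact Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the maximal compact subalgebra of a Kac--Moody algebra with connected simply-laced diagram has wild representation type precisely when the diagram is not of finite type. In particular, complete reducibility fails for finite-dimensional representations of $K(E_{10})$. For an invertible indefinite Cartan matrix we obtain an infinite series of irreducible higher spin representations, infinitely many of which have non-split extensions by the spinor representation. When the diagram contains $E_6$ we identify the corresponding quotients with classical Lie algebras.
\end{abstract}

\section{Introduction}
Let $A$ be a generalised Cartan matrix and $\mf g(A)$ its complex Kac--Moody algebra. The fixed points of the Chevalley involution form a Lie algebra $\kk$, the (complexified) \emph{maximal compact subalgebra}. In this paper $A$ will be simply-laced with connected diagram. In finite type $\kk$ is reductive. In affine type it is an automorphic Lie algebra, consisting of the Laurent polynomials with values in a simple Lie algebra that are equivariant for $t\mapsto t^{-1}$. The most studied indefinite example is $K(E_{10})$, which acts on the fermions of eleven-dimensional supergravity \cite{dBHP,DKN}.

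Little is known about finite-dimensional representations in indefinite type. Supergravity supplies the representations of spin $\frac12$ and $\frac32$, and the first of these was generalised to all symmetrisable types in \cite{HKL}. Kleinschmidt and Nicolai \cite{KN} found two more, of spin $\frac52$ and $\frac72$. These are the four elementary representations studied by Lautenbacher and K\"ohl \cite{LK}, who prove for invertible $A$ that spin $\frac32$ is irreducible and spin $\frac52$ is completely reducible. Some of the associated quotients of $\kk$ were computed in \cite{HKL,KNV}. Kleinschmidt, K\"ohl, Lautenbacher and Nicolai \cite{KKLN} treat the affine case systematically. They single out the indefinite case as open, and propose to approach it through an infinite sequence of explicitly controlled quotients. As far as we know, no finite-dimensional representation of $K(E_{10})$ has been shown to fail complete reducibility, so it was undecided whether a classification could be expected.

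Our purpose is to settle the representation type. We prove that \emph{$\kk$ is wild if and only if $A$ is not of finite type} (Theorem~\ref{thm:wild}). The modules in the proof lead to a second result. If $A$ is invertible and indefinite, there are pairwise non-isomorphic irreducible representations $S_0,S_1,S_2,\ldots$ with an explicit generating function for their dimensions (Theorem~\ref{thm:irr}). For $K(E_{10})$ these dimensions are
\[
32,\quad 320,\quad 1728,\quad 7040,\quad 24288,\quad 74304,\quad\ldots,
\]
the first four being those of the known representations. We show that $K(E_{10})$ maps onto $\mf{so}(S_0)\oplus\dots\oplus\mf{so}(S_m)$ for every $m$, and that $\Ext^1(S_7,S_0)\neq0$.

The strategy is taken from Duffield, Knibbeler and Lombardo \cite{DKL}. They replace evaluation of an automorphic Lie algebra at a point by evaluation of jets, identify the resulting quotients by interpolation, and obtain wildness from a theorem of Makedonski\u{\i}. Their result covers affine $A$, where jets at $t=\pm1$ also appear in \cite{NS,KKLN}. In indefinite type there is no underlying Riemann surface. We take jets at the fixed points of inversion on a torus, and the twisted vertex operators of \cite{LW,FLM} make these jets compatible with the bracket. Zariski density of the Weyl group replaces the Riemann--Roch theorem. There is one essential difference from \cite{DKL}: for invertible $A$ all the jet quotients are semisimple. Wildness comes from gluing jets of different orders, and the gluing is shown to be non-trivial on an automorphic Lie subalgebra.

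Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:ideals} sets up the chain of ideals and the interpolation lemma. In Section~\ref{sec:wild} we construct the non-split extensions and prove wildness. Section~\ref{sec:irr} proves irreducibility, using a commuting action of the Virasoro algebra. Section~\ref{sec:quot} specialises to diagrams containing $E_6$ and determines the quotients. We close with some remaining questions in Section~\ref{sec:further}.

\section*{Notation}
The ground field is $\C$ unless stated otherwise. We write $\fin\mf a$ for the category of finite-dimensional representations of an algebra $\mf a$, and $\{Y,Y'\}=YY'+Y'Y$.

Throughout, $A=(a_{ij})_{i,j\in I}$ is a generalised Cartan matrix with $a_{ij}\in\{0,-1\}$ for $i\neq j$ and with finite connected diagram. Its root lattice $Q=\bigoplus_i\Z\alpha_i$ carries the form $(\alpha_i,\alpha_j)=a_{ij}$. We fix a nondegenerate even lattice $L\supseteq Q$. If $A$ is invertible we take $L=Q$, and otherwise we take the lattice with Gram matrix $\left(\begin{smallmatrix}A&1\\1&0\end{smallmatrix}\right)$. We put
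\[
\hh=L\otimes_\Z\C,\qquad d=\dim\hh,\qquad \Sigma=\{a\in\hh:(a,a)=2\}.
\]
The reflection in $a\in\Sigma$ is denoted by $s_a$. The Weyl group $W$ is generated by the $s_i=s_{\alpha_i}$, and the real roots are the images of the $\alpha_i$ under $W$. A vector $u\in\hh$ is \emph{null} if $(u,u)=0$. We call $A$ \emph{regular indefinite} if it is invertible and not of finite type. This forces $d\geq4$, and it holds for $E_n$ with $n\geq10$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spin Representations}
Let $e_i,f_i$ be the Chevalley generators of $\mf g(A)$ and put $x_i=e_i-f_i$.

\begin{thm}[\cite{Berman}; see \cite{HKL}, Theorem 1.8]\label{thm:Berman}
The Lie algebra $\kk$ is presented by the generators $x_i$ and the relations
\[
[x_i,x_j]=0\quad\text{if }a_{ij}=0,\qquad [x_i,[x_i,x_j]]=-x_j\quad\text{if }a_{ij}=-1.
\]
\end{thm}

In particular $\kk$ is perfect when $|I|\geq2$.

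Choose a bimultiplicative map $\varepsilon\colon L\times L\to\{\pm1\}$ with $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. Let $\mc C$ be the twisted group algebra of $L/2L$, with basis $\Gamma_c$ and product $\Gamma_c\Gamma_{c'}=\varepsilon(c,c')\Gamma_{c+c'}$. It is semisimple. For $\alpha\in L$ we write $\Gamma_\alpha$ for the basis element of its class, and $\Gamma_i=\Gamma_{\alpha_i}$. Then
\[
\Gamma_\alpha\Gamma_\beta=(-1)^{(\alpha,\beta)}\Gamma_\beta\Gamma_\alpha,\qquad \Gamma_\alpha^2=(-1)^{(\alpha,\alpha)/2}.
\]
The letter $T$ always denotes a non-zero finite-dimensional $\mc C$-module. The next lemma is a form of the ansatz of \cite{KN}.

\begin{lem}\label{lem:ansatz}
Let $Y_i$, $i\in I$, be operators on a vector space $U$ such that
\begin{equation}\label{eq:ansatz}
[Y_i,Y_j]=0\quad\text{if }a_{ij}=0,\qquad \{Y_i,\{Y_i,Y_j\}\}=4Y_j\quad\text{if }a_{ij}=-1.
\end{equation}
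Then $x_i\mapsto\frac12Y_i\otimes\Gamma_i$ defines a representation of $\kk$ on $U\otimes T$.
\end{lem}
\begin{proof}
If $a_{ij}=0$, both tensor factors commute. If $a_{ij}=-1$, then $\Gamma_i$ anticommutes with $\Gamma_j$ and with $\Gamma_i\Gamma_j$. The double bracket is therefore $\frac18\{Y_i,\{Y_i,Y_j\}\}\otimes\Gamma_i^2\Gamma_j=-\frac12Y_j\otimes\Gamma_j$.
\end{proof}

\subsection{Representation Type}
A Lie algebra $\mf a$ is \emph{wild} if, for each finite-dimensional associative algebra $\Lambda$, some exact linear functor $\fin\Lambda\to\fin\mf a$ preserves indecomposability and sends non-isomorphic objects to non-isomorphic objects. A Lie algebra with a wild quotient is wild.

\begin{thm}[\cite{Mak}, Theorem 3]\label{thm:Mak}
The finite-dimensional complex Lie algebras that are not wild are exactly the direct sums of a semisimple Lie algebra (possibly zero) and a Lie algebra of dimension at most one.
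\end{thm}

\subsection{Twisted Vertex Operators}
The material in this subsection and the next is standard \cite{LW,FLM}. Consider modes $h_n$, linear in $h\in\hh$ and indexed by \emph{odd} integers $n$, with
\[
[h_m,h'_n]=2m(h,h')\delta_{m+n,0}.
\]
They act on the polynomial algebra $F$ in the modes with negative index, the modes with positive index annihilating $1$. Giving $h_{-n}$ level $n$ defines a grading $F=\bigoplus_{N\geq0}F_N$ with finite-dimensional pieces and $F_0=\C$. The group $O(\hh)$ acts on each $F_N$.

Colons denote normal ordering, which places modes with positive index on the right, and $\CT$ denotes the constant term in the formal variable $w$. Put
\[
\varphi_h(w)=\sum_{n\text{ odd}}h_{-n}\frac{w^n}{n},\qquad \psi_h(w)=\sum_{n\text{ odd}}h_{-n}w^n,
\]
\[
E(a,w)=\no{\exp\varphi_a(w)}=\sum_{n\in\Z}X_n(a)w^{-n},\qquad X(a)=X_0(a).
\]
The operator $X_n(a)$ lowers the level by $n$. We have $X(a)1=1$, $X_n(-a)=(-1)^nX_n(a)$, and $gX_n(a)g^{-1}=X_n(ga)$ for $g\in O(\hh)$.

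\begin{lem}\label{lem:rel}
Let $a,b\in\Sigma$, $h\in\hh$ and $n\in\Z$.
\begin{enumerate}[label=(\alph*)]
\item If $n$ is odd, then $[h_n,X(a)]=2(h,a)X_n(a)$.
\item If $(a,b)=0$, then $[X(a),X_n(b)]=0$.
\item If $(a,b)=\mp1$, then $\{X(a),X_n(b)\}=2X_n(b\pm a)$.
\item If $(a,b)=-2$, then $[X(a),E(b,w)]=4\,\no{\psi_a(w)E(a+b,w)}$. In particular $[X(a),X_n(a)]=-4a_n$ for odd $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from $[h_n,\varphi_a(w)]=2(h,a)w^n$. Reordering the exponentials gives
\[
E(a,w')E(b,w)=\Big(\frac{1-y}{1+y}\Big)^{(a,b)}\no{E(a,w')E(b,w)},\qquad y=w/w',
\]
where the factor is expanded in non-negative powers of $y$. The normally ordered product is symmetric in its two factors, and its matrix entries are Laurent polynomials. This gives (b).

For $(a,b)=-1$ the factor is $1+2\sum_{k\geq1}y^k$, so the anticommutator is $2\sum_{k\in\Z}y^k$ times the normally ordered product. Taking the constant term in $w'$ gives $2E(a+b,w)$. The other sign in (c) follows from $X(-a)=X(a)$.

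For $(a,b)=-2$ the factor is $1+4\sum_{k\geq1}ky^k$, so the commutator is $4\sum_{k\in\Z}ky^k$ times the normally ordered product. Taking the constant term in $w'$ now amounts to applying $4w'\partial_{w'}$ and setting $w'=w$. This gives (d), whose last assertion is the case $b=-a$.
\end{proof}

\begin{lem}\label{lem:refl}
For $a\in\Sigma$ and $\tau=\pm\pi\sqrt{-1}/4$ we have $s_a=\exp\big(\tau(X(a)-1)\big)$ on $F$.
\end{lem}
\begin{proof}
The exponential fixes $1$ and commutes with $h_n$ for $h\perp a$. By Lemma~\ref{lem:rel}(a) and (d), $\ad X(a)$ sends $a_n$ to $-4X_n(a)$ and $X_n(a)$ to $-4a_n$. So the exponential conjugates $a_n$ to $\cosh(4\tau)a_n-\sinh(4\tau)X_n(a)=-a_n$. These properties characterise $s_a$.
\end{proof}

\subsection{Primary Vectors}\label{sec:primary}
There is a unique symmetric bilinear form on $F$ with $\langle1,1\rangle=1$ for which $h_n$ and $h_{-n}$ are transposes. The transpose of $E(a,w)$ is $E(-a,w^{-1})$, so $X(a)$ is symmetric. Fix an orthonormal basis $h^1,\dots,h^d$ of the complex space $\hh$, and let $\hh_E$ be its real span. The form is positive definite on the real subalgebra of $F$ generated by modes from $\hh_E$. Its Hermitian extension makes $X(a)$ self-adjoint for $a\in\hh_E$.

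The operators
\[
\mathsf L_m=\frac18\sum_{r=1}^d\sum_{k\text{ odd}}\no{h^r_{2m-k}h^r_k}+\frac d{16}\delta_{m,0}\qquad(m\in\Z)
\]
form a representation of the Virasoro algebra of central charge $d$, and
\[
[\mathsf L_m,E(a,w)]=\tfrac12w\partial_w\big(w^{2m}E(a,w)\big)\qquad(a\in\Sigma);
\]
see \cite[\S1.9 and Chapter 9]{FLM}. Hence the $\mathsf L_m$ commute with $X(a)$ for $a\in\Sigma$. They also commute with $O(\hh)$. The adjoint of $\mathsf L_m$ is $\mathsf L_{-m}$, and $\mathsf L_0$ acts on $F_N$ by $N/2+d/16$. We define
\[
P_N=\{f\in F_N:\mathsf L_mf=0\text{ for all }m>0\}.
\]
Let $V_N$ be the Virasoro Verma module of central charge $d$ whose generator has $\mathsf L_0$-eigenvalue $N/2+d/16$. It is irreducible for $d>1$, as is every Verma module with central charge greater than $1$ and positive generating weight \cite[Proposition 8.2]{KR}.

\begin{lem}\label{lem:primary}
Let $d>1$.
\begin{enumerate}[label=(\alph*)]
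\item If $u$ is null, then $u_{-1}^N\in P_N$.
\item We have $F\cong\bigoplus_NP_N\otimes V_N$, with $O(\hh)$ and the $X(a)$, $a\in\Sigma$, acting on the first factors. Consequently
\begin{equation}\label{eq:dim}
\sum_{N\geq0}\dim P_N\,t^N=\prod_{k\geq1}\frac{1-t^{2k}}{(1-t^{2k-1})^d}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $m>0$, each term of $\mathsf L_m$ contains a mode of index at least $3$, except for $\frac18\sum_rh^r_1h^r_1$ in $\mathsf L_1$. That sum sends $u_{-1}^N$ to a multiple of $(u,u)u_{-1}^{N-2}$.

(b) By unitarity, $F$ is a direct sum of irreducible highest weight Virasoro modules, whose generators span $\bigoplus_NP_N$. Comparing graded dimensions gives \eqref{eq:dim}.
\end{proof}

The space $P_N$ is the complexification of a real subspace on which the bilinear form is positive definite. The form is therefore nondegenerate on $P_N$.

\section{Ideals and Quotients of Maximal Compact Subalgebras}\label{sec:ideals}
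By Lemma~\ref{lem:rel}(b) and (c), the operators $X(\alpha_i)$ satisfy \eqref{eq:ansatz}. Lemma~\ref{lem:ansatz} thus gives a representation
\[
\rho\colon\kk\to\End(F\otimes T),\qquad \rho(x_i)=\tfrac12X(\alpha_i)\otimes\Gamma_i,
\]
which preserves the level and commutes with the Virasoro algebra.

\begin{defn}
The $N$-th \emph{higher spin representation} of $\kk$ is $S_N=P_N\otimes T$. We write $F_{\leq m}=F_0\oplus\dots\oplus F_m$ and let $\mf I_m$ be the kernel of $\kk$ on $F_{\leq m}\otimes\mc C$.
\end{defn}

This gives a chain $\kk\supset\mf I_0\supseteq\mf I_1\supseteq\cdots$ of ideals of finite codimension.

\begin{rem}
These ideals are the analogues of the jet ideals of \cite{DKL}. The entries of $X(a)$ on $F_N$ are polynomials in $a$ of degree at most $2N$. So the linear map
\[
\C[L]\to\End(F_N\otimes T),\qquad e^\alpha\mapsto X(\alpha)\otimes\Gamma_\alpha,
\]
vanishes on the $(2N+1)$-st power of the ideal generated by the $e^{2\beta}-1$, $\beta\in L$. That is the ideal of the fixed points of inversion on the torus $\Hom(L,\C^\times)$. The map therefore depends only on $2N$-jets at these points.
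\end{rem}

\begin{exam}
On $F_{\leq2}$ we have $X(a)=1-a_{-1}a_1+\frac14a_{-1}^2a_1^2=2s_a-1$. Up to the normalising factor $4$, these are the tensors that define spin $\frac12$, $\frac32$ and $\frac52$ in \cite[\S3.1]{KNV}. The module $S_2$ is the trace-free part of spin $\frac52$.
\end{exam}

\begin{lem}\label{lem:conj}
The image of $\kk$ in $\End(F_{\leq m}\otimes T)$ is stable under conjugation by $s_i\otimes(1+\Gamma_i)$, and it contains $X(\alpha)\otimes\Gamma_\alpha$ for every real root $\alpha$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:refl} on the two eigenspaces of $\Gamma_i$, whose eigenvalues are $\pm\sqrt{-1}$. This gives $\exp(\frac\pi2\rho(x_i))=s_i\otimes(1+\Gamma_i)/\sqrt2$, and the first claim follows. Conjugation by $1+\Gamma_i$ fixes $\Gamma_\beta$ if $(\alpha_i,\beta)$ is even and sends it to $\Gamma_i\Gamma_\beta$ otherwise. Thus
\begin{equation}\label{eq:conj}
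(1+\Gamma_i)\Gamma_\beta(1+\Gamma_i)^{-1}=\pm\Gamma_{s_i\beta},
\end{equation}
and $X(\beta)\otimes\Gamma_\beta$ is conjugated to $\pm X(s_i\beta)\otimes\Gamma_{s_i\beta}$.
\end{proof}

Benoist and de la Harpe \cite{BH} proved that an irreducible Coxeter group of finite rank, whose Tits form is nondegenerate and not positive, is Zariski dense in the orthogonal group of that form. Our Tits form is $A/2$. Their theorem lets us vary the two tensor factors independently.

\begin{lem}[interpolation]\label{lem:interp}
Let $A$ be regular indefinite. The image of $\kk$ in $\End(F_{\leq m}\otimes T)$ contains $X(a)\otimes\Gamma_\alpha$ for every real root $\alpha$ and every $a\in\Sigma$.
\end{lem}
\begin{proof}
The kernel $W'$ of the action of $W$ on $Q/2Q$ has finite index, so its Zariski closure contains $SO(\hh)$. This group is transitive on $\Sigma$, so $W'\alpha$ is dense in $\Sigma$. The set of $a\in\Sigma$ for which $X(a)\otimes\Gamma_\alpha$ lies in the image is closed, and it contains $W'\alpha$ by Lemma~\ref{lem:conj}.
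\end{proof}

\section{The Wildness of Maximal Compact Subalgebras}\label{sec:wild}
In this section $A$ need not be invertible. We fix an odd integer $n>0$ and glue $S_n$ to $S_0$. The formula is suggested by the standard cobracket $x_i\mapsto x_i\wedge\alpha_i^\vee$ of $\mf g(A)$ \cite{Drinfeld}, which is formally the coboundary of a sum over all positive roots.

For $h\in\hh$ and $a\in\Sigma$, the operators $h_n$ and $X_n(a)$ map $P_n$ to $F_0=\C$. We denote these linear forms on $P_n$ by $h^\flat$ and $\chi(a)$. Since $X(a)$ is the identity on $F_0$, Lemma~\ref{lem:rel} gives
\begin{equation}\label{eq:chi}
\chi(b)X(a)=
\begin{cases}
\chi(a)+4a^\flat&\text{if }b=a,\\
\chi(b)&\text{if }(a,b)=0,\\
2\chi(b\pm a)-\chi(b)&\text{if }(a,b)=\mp1.
\end{cases}
\end{equation}

\begin{lem}\label{lem:ext}
The operators
\[
Y_i=\begin{pmatrix}1&\alpha_i^\flat\\0&X(\alpha_i)\end{pmatrix}
\]
on $F_0\oplus P_n$ satisfy \eqref{eq:ansatz}. They therefore define a $\kk$-module $U_n=(F_0\oplus P_n)\otimes T$ and an exact sequence
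\begin{equation}\label{eq:seq}
0\longrightarrow S_0\longrightarrow U_n\longrightarrow S_n\longrightarrow0.
\end{equation}
\end{lem}
\begin{proof}
Fix $i\neq j$ and put
\[
4z=\begin{cases}\chi(\alpha_i)+\chi(\alpha_j)&\text{if }a_{ij}=0,\\
\chi(\alpha_i)+\chi(\alpha_j)+\chi(\alpha_i+\alpha_j)&\text{if }a_{ij}=-1.\end{cases}
\]
By \eqref{eq:chi}, $zX(\alpha_k)=z+\alpha_k^\flat$ for both $k=i$ and $k=j$. Hence
\[
Y_k=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&X(\alpha_k)\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}^{-1}\qquad(k=i,j).
\]
The pair $Y_i,Y_j$ is thus conjugate to the pair $X(\alpha_i),X(\alpha_j)$ on $F_0\oplus P_n$, which satisfies \eqref{eq:ansatz}.
\end{proof}

A splitting of \eqref{eq:seq} would produce an analogue of the Weyl vector in degree $n$.

\begin{lem}\label{lem:split}
If \eqref{eq:seq} splits, there is a polynomial function $G$ on $\hh$ such that
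\begin{equation}\label{eq:G}
G(u)-G(s_iu)=(\alpha_i,u)^n\qquad\text{for all }i\in I\text{ and all null }u.
\end{equation}
\end{lem}
\begin{proof}
An invariant complement to $S_0$ is the graph of some $Z\in\Hom(S_n,S_0)=P_n^*\otimes\End T$. Its invariance means that
\[
\Gamma_iZ+\alpha_i^\flat\otimes\Gamma_i=Z\,(X(\alpha_i)\otimes\Gamma_i)\qquad(i\in I).
\]
Let $z\in P_n^*$ be the partial trace of $Z$ over $T$, divided by $\dim T$. Multiplying by $\Gamma_i^{-1}$ and taking partial traces gives $z+\alpha_i^\flat=zX(\alpha_i)$.

By \eqref{eq:chi}, the form $z-\frac14\chi(\alpha_i)$ is fixed by $X(\alpha_i)$. By Lemma~\ref{lem:refl} it is then fixed by $s_i$. Since $n$ is odd, $\chi(\alpha_i)s_i=-\chi(\alpha_i)$. Hence
\[
z-zs_i=\tfrac12\chi(\alpha_i).
\]
For null $u$ we may evaluate this on $u_{-1}^n\in P_n$, and $\chi(a)u_{-1}^n=(-2)^n(a,u)^n$. Extend $z$ linearly to $F_n$ and set $G(u)=2(-2)^{-n}z(u_{-1}^n)$.
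\end{proof}

Suppose now that $A$ is not of finite type. Its diagram then has an induced subdiagram of affine type: a shortest cycle if there is a cycle, and a subtree of type $\widetilde D$ or $\widetilde E$ otherwise. The corresponding $x_i$ generate an automorphic Lie algebra, and the obstruction to splitting is already visible there.

Let $\Phi$ be the finite root system of this subdiagram, with positive roots $\Phi^+$, highest root $\theta$ and Weyl group $W_\Phi$. The remaining simple root of the subdiagram is $\alpha_0=\delta-\theta$, where $\delta$ is null and orthogonal to $\Phi$. The span $\hh_\Phi$ of $\Phi$ is nondegenerate and has dimension at least $2$.

\begin{lem}\label{lem:obstr}
If a polynomial $G$ satisfies \eqref{eq:G}, then
\[
\sum_{\alpha\in\Phi}(\alpha,\xi)^{n+1}=0\qquad\text{for every null }\xi\in\hh_\Phi.
\]
\end{lem}
\begin{proof}
Let $\Xi$ be the set of null vectors in $\hh_\Phi\oplus\C\delta$. It is stable under $W_\Phi$ and under adding multiples of $\delta$. For $u\in\Xi$ put
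\[
\sigma(u)=\frac12\sum_{\alpha\in\Phi^+}(\alpha,u)^n,\qquad G'(u)=G(u)-\sigma(u).
\]
If $\alpha_i$ is a simple root of $\Phi$, then $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, so $\sigma(u)-\sigma(s_iu)=(\alpha_i,u)^n$. Hence $G'$ is $W_\Phi$-invariant on $\Xi$.

For $u\in\Xi$ we have $(\alpha_0,u)=-(\theta,u)$ and $s_0u=s_\theta u+(\theta,u)\delta$. The reflection $s_\theta$ fixes the positive roots orthogonal to $\theta$, and maps the set of the other positive roots to its negative. Each of these other roots has $(\alpha,\theta)=1$, except $\theta$ itself. Therefore
\begin{align*}
G'(s_0u)-G'(u)&=(\theta,u)^n+\sum_{\alpha\in\Phi^+,\ (\alpha,\theta)>0}(\alpha,u)^n\\
&=\sum_{\alpha\in\Phi^+}(\alpha,\theta)(\alpha,u)^n.
\end{align*}
As $G'$ is $s_\theta$-invariant, this is the case $\beta=\theta$ of
\begin{equation}\label{eq:transl}
G'\big(u+(\beta,u)\delta\big)-G'(u)=\frac12\sum_{\alpha\in\Phi}(\alpha,\beta)(\alpha,u)^n\qquad(u\in\Xi).
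\end{equation}
The group $W_\Phi$ is transitive on $\Phi$, so \eqref{eq:transl} holds for all $\beta\in\Phi$. Adding a multiple of $\delta$ to $u$ changes neither $(\beta,u)$ nor the right-hand side. So the set of $\beta$ satisfying \eqref{eq:transl} is closed under addition, and it contains $\Z\Phi$. Both sides are polynomial in $\beta$, so \eqref{eq:transl} holds for all $\beta\in\hh_\Phi$. For $u=\beta=\xi$ the left-hand side is zero.
\end{proof}

\begin{prop}\label{prop:nonsplit}
If $A$ is not of finite type, then \eqref{eq:seq} is non-split for infinitely many odd $n$.
\end{prop}
\begin{proof}
Since $\dim\hh_\Phi\geq2$, there is a non-zero null $\xi\in\hh_\Phi$. Let $\lambda_1,\dots,\lambda_r$ be the distinct non-zero values of $(\alpha,\xi)^2$ on $\Phi$, with multiplicities $m_1,\dots,m_r>0$. Here $r\geq1$, because $\hh_\Phi$ is nondegenerate. The sum in Lemma~\ref{lem:obstr} is $\sum_jm_j\lambda_j^{(n+1)/2}$. By the Vandermonde determinant it cannot vanish for $r$ consecutive odd values of $n$. Whenever it is non-zero, Lemmata~\ref{lem:split} and \ref{lem:obstr} exclude a splitting.
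\end{proof}

\begin{thm}\label{thm:wild}
Let $A$ be a simply-laced generalised Cartan matrix with connected diagram. Then $\kk$ is wild if and only if $A$ is not of finite type.
\end{thm}
\begin{proof}
In finite type $\kk$ is reductive, and it is one-dimensional or perfect. So it is not wild, by Theorem~\ref{thm:Mak}.

Otherwise choose $n$ as in Proposition~\ref{prop:nonsplit}, and let $\mf q$ be the image of $\kk$ in $\End U_n$. By Weyl's theorem on complete reducibility, $\mf q$ is not semisimple. It is perfect, so it has no one-dimensional direct summand. By Theorem~\ref{thm:Mak} it is wild, and hence so is $\kk$.
\end{proof}

\begin{exam}\label{ex:seven}
Let $A$ be of type $E_l$ with $l\geq9$, and take $\Phi=E_8$. In the standard coordinates the roots are the $112$ vectors with two entries $\pm1$ and six entries $0$, together with $128$ vectors with all entries $\pm\frac12$. For $\xi=(1,\sqrt{-1},0,\dots,0)$ we find
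\[
\sum_{\alpha\in\Phi}(\alpha,\xi)^8=4\cdot16+48\cdot1+128\cdot\tfrac1{16}=120.
\]
Hence $\Ext^1_\kk(S_7,S_0)\neq0$. This applies in particular to $K(E_{10})$ and $K(E_{11})$.
\end{exam}

\section{The Irreducibility of Higher Spin Representations}\label{sec:irr}
From now on $A$ is regular indefinite. We show that the two ends of \eqref{eq:seq} are irreducible when $T$ is. By Lemma~\ref{lem:interp} the main task is to understand the operators $X(a)$, $a\in\Sigma$. Fix $m$, and let $\mc A$ be the span of all non-empty products of these operators on $F_{\leq m}$. It is stable under conjugation by $O(\hh)$, and hence under commutators with $\mf{so}(\hh)$.

\begin{lem}\label{lem:unitary}
The $\mc A$-module $F_{\leq m}$ is completely reducible.
\end{lem}
\begin{proof}
We use Weyl's unitary trick. The real sphere $\Sigma\cap\hh_E$ is Zariski dense in $\Sigma$. So $\mc A$ is generated by the $X(a)$ with $a$ in this sphere, and these are self-adjoint for the positive definite Hermitian form of Section~\ref{sec:primary}.
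\end{proof}

Choose null vectors $u,u'$ with $(u,u')=1$, and an orthonormal basis $v^1,\dots,v^{d-2}$ of their orthogonal complement. Write $v=v^1$. Let $B\in\mf{so}(\hh)$ be given by $Bu=u$, $Bu'=-u'$ and $Bv^r=0$. We call its eigenvalue on $F$ the \emph{charge}. The charges on $F_N$ are integers between $-N$ and $N$. For odd $k\geq1$ define the level-preserving operators
\[
D^r_k=\CT\no{\varphi_u^k\,\psi_{v^r}},\qquad
K_k=\CT\no{\big(\varphi_u^k\,\psi_{u'}-k\,\varphi_u^{k-1}\varphi_v\,\psi_v\big)}.
\]
They raise the charge by $k$ and $k-1$ respectively. They are modelled on the transversal and longitudinal operators of string theory \cite{DDF,Brower}.

\begin{lem}\label{lem:DK}
The operators $D^r_k$, $K_k$ and $B$ commute with the Virasoro algebra, and their restrictions to $F_{\leq m}$ lie in $\mc A$. A non-zero vector of charge $j$ annihilated by $D^1_1$ has $j\geq0$.
\end{lem}
\begin{proof}
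Put $a=\sqrt2\,v^r$ and $b=-a+su$ with $s\in\C$. Then $a,b\in\Sigma$ and $(a,b)=-2$. Lemma~\ref{lem:rel}(d) gives
\[
[X(a),X(b)]=4\sqrt2\sum_{k\geq0}\frac{s^k}{k!}\CT\no{\varphi_u^k\,\psi_{v^r}}.
\]
On each level this is a polynomial in $s$, so the first assertion holds for $D^r_k$.

Let $\eta\in\mf{so}(\hh)$ send $u$ to $v$, send $v$ to $-u'$, and annihilate the other basis vectors. Then $K_k=-[\eta,D^1_k]$, which proves the assertion for $K_k$.

The operator $D^1_1$ annihilates $1$ and satisfies $[D^1_1,h_n]=2(v,h)u_n-2(u,h)v_n$. So it is the action of the element $\zeta\colon h\mapsto2(v,h)u-2(u,h)v$ of $\mf{so}(\hh)$. The triple $(\zeta,2B,\eta)$ is an $\mf{sl}_2$-triple. Hence $2B=K_1$, and the last claim follows because each $F_N$ is finite-dimensional.
\end{proof}

Let $H\subseteq F$ be the joint kernel of all the $D^r_k$ and of the $K_k$ with $k\geq3$.

\begin{prop}\label{prop:hw}
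We have $H\cap P_N=\C\,u_{-1}^N$ for every $N$.
\end{prop}
\begin{proof}
The space $H$ is the direct sum of its subspaces $H_{N,j}$ of level $N$ and charge $j$. By Lemma~\ref{lem:DK}, only $0\leq j\leq N$ can occur. We first show that
\begin{equation}\label{eq:bound}
\dim H_{N,j}\leq p\big(\tfrac{N-j}2\big),
\end{equation}
where $p$ is the partition function, taken to be zero on non-integers.

Grade $F$ by the degree in the single variable $u_{-1}$. Among the modes of our basis, $u_{-1}$ raises this degree by one, $u'_1$ lowers it by one, and all others preserve it. Hence $D^r_k$ and $K_k$ raise it by at most $k$. Their components that raise it by exactly $k$ are
\[
u_{-1}^kv^r_k=2k\,u_{-1}^k\frac{\partial}{\partial v^r_{-k}}\quad(k\geq1),\qquad
u_{-1}^ku'_k=2k\,u_{-1}^k\frac{\partial}{\partial u_{-k}}\quad(k\geq3).
\]
So the top degree component of an element of $H_{N,j}$ involves no $v^r_{-k}$, and no $u_{-k}$ with $k\geq3$. It is a combination of monomials $u_{-1}^l\prod_k(u'_{-k})^{b_k}$ with
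\[
l=j+\sum_kb_k,\qquad \sum_{k\text{ odd}}\frac{k+1}2\,b_k=\frac{N-j}2.
\]
There are $p(\frac{N-j}2)$ such monomials. The top degree components of the elements of $H_{N,j}$ span a space of dimension $\dim H_{N,j}$, and \eqref{eq:bound} follows.

The vector $u_{-1}^j$ lies in $H$, since it has the largest charge on its level. It lies in $P_j$, so it generates a copy of the irreducible Verma module $V_j$. By Lemma~\ref{lem:DK} this copy lies in $H$ and has charge $j$. Its part of level $N$ has dimension $p(\frac{N-j}2)$, so by \eqref{eq:bound} it is all of $H_{N,j}$.

Finally, $H\cap P_N$ is graded by charge. The only vectors of $V_j$ annihilated by all $\mathsf L_k$ with $k>0$ are the multiples of the generator. Hence $H_{N,j}\cap P_N=0$ for $j<N$.
\end{proof}

\begin{cor}\label{cor:A}
The image of $\mc A$ in $\End(P_0\oplus\dots\oplus P_m)$ is
\[
\mc E_m=\End P_0\oplus\dots\oplus\End P_m.
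\]
\end{cor}
\begin{proof}
The operators defining $H$ lie in $\mc A$ and strictly raise the charge. So every non-zero $\mc A$-submodule of $P_N$ meets $H$, and thus contains $u_{-1}^N$. By Lemma~\ref{lem:unitary}, $P_N$ is irreducible. The largest eigenvalue of $B\in\mc A$ on $P_N$ is $N$, so these modules are pairwise non-isomorphic. By the density theorem, $\mc A+\C1$ maps onto $\mc E_m$.

The image of $\mc A$ is then an ideal of $\mc E_m$. It has non-zero projection to each factor, because $X(a)u_{-1}^N=u_{-1}^N$ for $a\perp u$. So it is all of $\mc E_m$.
\end{proof}

\begin{thm}\label{thm:irr}
Let $A$ be regular indefinite and let $T$ be an irreducible $\mc C$-module. Then the $\kk$-modules $S_N$, $N\geq0$, are irreducible and pairwise non-isomorphic. As a module for $\kk$ and the Virasoro algebra, $F\otimes T\cong\bigoplus_NS_N\otimes V_N$, and
\[
\sum_{N\geq0}\dim S_N\,t^N=\dim T\,\prod_{k\geq1}\frac{1-t^{2k}}{(1-t^{2k-1})^d}.
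\]
\end{thm}
\begin{proof}
Let $\mc B$ be the associative algebra generated by $\kk$ on $S_0\oplus\dots\oplus S_m$. For adjacent $i,j$ we have $\Gamma_i^2=-1$ and $\Gamma_i\Gamma_j\Gamma_{\alpha_i+\alpha_j}=\pm1$. By Lemma~\ref{lem:interp}, $\mc B$ therefore contains $X(a)X(b)\otimes1$ and $X(a)X(b)X(c)\otimes1$ for all $a,b,c\in\Sigma$. These generate all products of length at least two. Since $\mc E_m^2=\mc E_m$, Corollary~\ref{cor:A} gives $\mc E_m\otimes1\subseteq\mc B$.

Multiplying the elements $X(a)\otimes\Gamma_i$ on both sides by $\mc E_m\otimes1$ gives $\mc E_m\otimes\Gamma_i\subseteq\mc B$. The $\Gamma_i$ generate $\mc C$ because $L=Q$. Hence $\mc B=\mc E_m\otimes\End T=\bigoplus_{N\leq m}\End S_N$. As $m$ is arbitrary, this proves the first assertion. The others are Lemma~\ref{lem:primary}(b).
\end{proof}

\begin{cor}\label{cor:rad}
Let $A$ be regular indefinite. Every quotient $\kk/\mf I_m$ is semisimple, but $\kk$ has finite-dimensional quotients with abelian ideals of arbitrarily large dimension.
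\end{cor}
\begin{proof}
The module $F_{\leq m}\otimes\mc C$ is completely reducible by Theorem~\ref{thm:irr}. So $\kk/\mf I_m$ is reductive, and being perfect it is semisimple.

Take $T$ irreducible and $n$ as in Proposition~\ref{prop:nonsplit}. In the image of $\kk$ in $\End U_n$, the elements acting as zero on $S_0$ and $S_n$ form an abelian ideal $\mf r\subseteq\Hom(S_n,S_0)$. The quotient by $\mf r$ is semisimple, so $\mf r\neq0$. The common kernel of the elements of $\mf r$ is a proper submodule of $S_n$, hence zero. Thus $\dim\mf r\geq\dim S_n/\dim S_0=\dim P_n$. This is at least $2n+1$, by the $\mf{sl}_2$-triple of Lemma~\ref{lem:DK}.
\end{proof}

\section{Classical Lie Algebras as Quotients of Maximal Compact Subalgebras}\label{sec:quot}
We now assume in addition that the diagram has an induced subdiagram of type $E_6$. The space $\bar Q=Q/2Q$ carries the quadratic form $q(\alpha)=\frac12(\alpha,\alpha)\bmod2$. Let $\bar R$ be the radical of the associated bilinear form. We need the following description of the Weyl group orbits, which goes back to work of Janssen \cite{Janssen}.

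\begin{thm}[\cite{SSVZ}, Theorem 6.2]\label{thm:orbits}
If the diagram is connected and has an induced subdiagram $E_6$, then $W$ has exactly two orbits on $\bar Q\setminus\bar R$, namely the two level sets of $q$.
\end{thm}

The algebra $\mc E_m\otimes\mc C$ has an anti-involution, given by transposition on each $\End P_N$ and by $\Gamma_c\mapsto\Gamma_c^{-1}=(-1)^{q(c)}\Gamma_c$. Let $\mc E^0$ and $\mc E^1$ be the spaces of skew and of symmetric elements of $\mc E_m$. The skew elements of $\mc E_m\otimes\mc C$ form the Lie algebra
\[
\mf s_m=\bigoplus_{c\in\bar Q}\mc E^{q(c)}\otimes\Gamma_c.
\]
Since $\mc E_m\otimes\mc C$ is semisimple, $[\mf s_m,\mf s_m]$ is a direct sum of classical Lie algebras.

\begin{thm}[Structure of the jet quotients]\label{thm:quot}
If $A$ is regular indefinite and its diagram has an induced subdiagram $E_6$, then $\kk/\mf I_m\cong[\mf s_m,\mf s_m]$ for every $m\geq0$.
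\end{thm}
\begin{proof}
By Lemma~\ref{lem:primary}(b), $\kk/\mf I_m$ is isomorphic to the image $\mf l$ of $\kk$ in $\mc E_m\otimes\mc C$. The generators of $\mf l$ are skew and $\kk$ is perfect, so $\mf l\subseteq[\mf s_m,\mf s_m]$.

By Lemma~\ref{lem:interp}, $\mf l$ is generated by the $X(a)\otimes\Gamma_\alpha$ with $a\in\Sigma$ and $\alpha$ a real root. Hence $\mf l=\bigoplus_c\mf l_c\otimes\Gamma_c$, where each $\mf l_c\subseteq\mc E^{q(c)}$ is stable under $O(\hh)$. Lemma~\ref{lem:conj} and \eqref{eq:conj} then give $\mf l_{s_ic}=\mf l_c$. By Theorem~\ref{thm:orbits} there are subspaces $\mc J^0\subseteq\mc E^0$ and $\mc J^1\subseteq\mc E^1$ with $\mf l_c=\mc J^{q(c)}$ for all $c\notin\bar R$.

We claim that $\mc J^0+\mc J^1$ is closed under multiplication. The subdiagram $E_6$ spans a six-dimensional subspace of $\bar Q$, which is nondegenerate because its determinant is odd. It therefore contains an orthogonal sum of two hyperbolic planes. Every quadratic form on $\mathbb F_2^2$ embeds in such a sum: write it as $\beta(x,x)$ with $\beta$ bilinear, and use $x\mapsto(x,\beta(x,\cdot))$. So we can find $c,c'$ with $c,c',c+c'\notin\bar R$ and with any prescribed values of $q(c)$, $q(c')$ and $(c,c')\bmod2$. Now
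\begin{equation}\label{eq:bracket}
[Y\otimes\Gamma_c,Y'\otimes\Gamma_{c'}]=\varepsilon(c,c')\big(YY'-(-1)^{(c,c')}Y'Y\big)\otimes\Gamma_{c+c'}.
\end{equation}
Hence $\mc J^0+\mc J^1$ is closed under both commutators and anticommutators, which proves the claim.

No simple root lies in $\bar R$, so $\mc J^1$ contains every $X(a)$. Corollary~\ref{cor:A} now gives $\mc J^0=\mc E^0$ and $\mc J^1=\mc E^1$. Thus $\mf l$ contains all components of $\mf s_m$ of degree outside $\bar R$. It consequently contains every bracket of homogeneous elements of $\mf s_m$ in which one of the two degrees lies outside $\bar R$.

It remains to treat two degrees $r,r'\in\bar R$. Choose $c\notin\bar R$ with $q(c)=0$. Then $r+c$ and $r'+c$ lie outside $\bar R$, are orthogonal, and have the same values of $q$ as $r$ and $r'$. For $Y\in\mc E^{q(r)}$ and $Y'\in\mc E^{q(r')}$, formula \eqref{eq:bracket} gives
\[
[Y\otimes\Gamma_r,Y'\otimes\Gamma_{r'}]=\pm[Y\otimes\Gamma_{r+c},Y'\otimes\Gamma_{r'+c}]\in\mf l.\qedhere
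\]
\end{proof}

We conclude by working out the case that occurs in supergravity.

\begin{exam}[$A=E_{10}$]\label{ex:E10}
The lattice $Q$ is the orthogonal sum of $E_8$ and a hyperbolic plane. Thus $\bar R=0$ and $\mc C\cong\End(\C^{32})$. There are $120\cdot3+136=496$ classes with $q=1$, so the anti-involution of $\mc C$ is of orthogonal type. Theorem~\ref{thm:quot} becomes
\[
\kk/\mf I_m\cong\mf{so}(S_0)\oplus\mf{so}(S_1)\oplus\dots\oplus\mf{so}(S_m).
\]
In particular, only finitely many $S_N$ factor through a given finite-dimensional quotient of $\kk$. No finite list of finite-dimensional representations can therefore produce all the $S_N$ by tensor products, duals and subquotients.

We can also determine the real forms. The anti-involution is positive on the real span of the $\Gamma_c$, so this span is $\End(\R^{32})$ with the transposition of a definite form. The real Lie algebra generated by the $x_i$ acts on the real form of $S_N$ defined by $Q\otimes\R$ and $\R^{32}$. Comparing dimensions shows that its image is the whole real orthogonal algebra.

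Let $g$ be the reflection in a vector of negative norm in $Q\otimes\R$, a space of signature $(9,1)$. The form $\langle\cdot,g\,\cdot\rangle$ is positive definite on the corresponding real form of $F$. So the number of positive directions in $P_N$, minus the number of negative ones, is the trace of $g$ on $P_N$. By Lemma~\ref{lem:primary}(b) these traces have generating function
\[
\prod_{k\geq1}\frac{1-t^{2k}}{(1-t^{2k-1})^9(1+t^{2k-1})}=1+8t+36t^2+128t^3+393t^4+\cdots.
\]
This gives the following table. The first two images were known before; see \cite{HKL,KNV}.
\[
\begin{array}{c|c|c|l}
N&\dim P_N&\dim S_N&\text{real image}\\\hline
0&1&32&\mf{so}(32)\\
1&10&320&\mf{so}(288,32)\\
2&54&1728&\mf{so}(1440,288)\\
3&220&7040&\mf{so}(5568,1472)\\
4&759&24288&\mf{so}(18432,5856)
\end{array}
\]

Finally, consider the non-split module $U_7$ of Example~\ref{ex:seven}. Here $\dim S_7=541056$. The space $\Hom(S_7,S_0)$ is irreducible under $\mf{so}(S_0)\oplus\mf{so}(S_7)$, so it equals the ideal $\mf r$ in the proof of Corollary~\ref{cor:rad}. We obtain the explicit wild quotient
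\[
\kk\twoheadrightarrow\big(\mf{so}_{32}\oplus\mf{so}_{541056}\big)\ltimes\big(\C^{32}\otimes\C^{541056}\big).
\]
\end{exam}

\section{Further Directions}\label{sec:further}
By Theorem~\ref{thm:wild}, a classification of the indecomposable finite-dimensional representations of $K(E_{10})$ would contain the corresponding classification for every finite-dimensional associative algebra. Some narrower questions are not answered here.

\subsection{Irreducible Representations}
Example~\ref{ex:E10} describes the irreducible representations of $K(E_{10})$ that are annihilated by some $\mf I_m$: they are given by a dominant weight of each $\mf{so}(S_N)$, with almost all weights zero. Corollary~\ref{cor:rad} shows that some ideals of finite codimension contain no $\mf I_m$. We do not know whether such an ideal can be the kernel of an irreducible representation. We also do not know the dimensions of the spaces $\Ext^1(S_N,S_{N'})$.

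\subsection{Other Cartan Matrices}
We have treated simply-laced matrices only. The cobracket behind Lemma~\ref{lem:ext} exists for every symmetrisable matrix, but Lemma~\ref{lem:obstr} yields an obstruction only in the presence of an affine subdiagram with at least three nodes. Hyperbolic matrices of rank two, for instance, would need a different argument.

\end{document}
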